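\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\aupper}{\overline{\alpha}}
\newcommand{\alower}{\underline{\alpha}}
\newcommand{\e}{\epsilon}
\newcommand{\Kbar}{{\bar K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{{\bar{\QQ}}}
\newcommand{\hhat}{{\hat h}}
\newcommand{\qhat}{{\hat q}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tors}{{\textup{tors}}}

\begin{document}

\title[Monotone heights and arithmetic degrees]
{Monotone heights and a short proof of the existence of
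arithmetic degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:X\to X$ be a self-morphism of a projective variety over a global
field. Kawaguchi and Silverman used canonical heights for Jordan blocks
to show that the arithmetic degrees of the points of~$X$ exist and form
a finite set of algebraic integers. We prove this by following the sign
of one Weil height along an orbit. If $r>1$ is not an eigenvalue
of~$f^*$ on~$N^1(X)_\RR$, then $f^*D-rD$ is ample for some~$D$, and the
sign of~$h_D$ shows that each orbit grows either exponentially faster
or exponentially slower than~$r^n$. Hence every arithmetic degree
exists and is~$1$ or an eigenvalue. We also give short proofs of their
theorems on Jordan block heights and on nef heights on abelian
varieties.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a projective variety over a global field~$K$, in the sense
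of Section~\ref{section:notation}, and let $f:X\to X$ be a
$K$-morphism. Choose an ample Weil height~$h_X$ and put
$h_X^+=\max\{h_X,1\}$. The exponential rate at which heights grow along
the orbit of $x\in X(\Kbar)$ is recorded by the \emph{arithmetic degree}
\begin{equation}
  \label{eqn:arithdeg}
  \alpha_f(x)=\lim_{n\to\infty}h_X^+\bigl(f^n(x)\bigr)^{1/n}.
\end{equation}
Write $N^1(X)$ for the group of divisors modulo numerical equivalence,
and~$\delta_f$ for the spectral radius of~$f^*$ on~$N^1(X)_\RR$. For
morphisms, the predictions made by Kawaguchi and Silverman
in~\cite{KSdeg} read as follows.

\begin{conjecture}
\label{conjecture:KS}
\textup{(a)} The limit~\eqref{eqn:arithdeg} always exists.
\textup{(b)} Its value is an algebraic integer.
\textup{(c)} For a given~$f$, only finitely many values occur.
\textup{(d)} A point with Zariski dense orbit has
$\alpha_f(x)=\delta_f$.
\end{conjecture}

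They established (a), (b), and~(c) for normal varieties in
characteristic~$0$ in~\cite[Theorem~2]{KS}. The purpose of this note is
to give a simpler proof of that theorem. The proof yields a slightly
sharper statement.

\begin{theorem}
\label{theorem:main}
Let $X/K$ be a projective variety and let $f:X\to X$ be a $K$-morphism,
not necessarily surjective. For each $x\in X(\Kbar)$ the
limit~$\alpha_f(x)$ exists, and it is either~$1$ or an eigenvalue
of~$f^*$ on~$N^1(X)_\RR$. In particular, the numbers~$\alpha_f(x)$ form
a finite set of algebraic integers.
\end{theorem}

We do not try to compute the limit. We consider the interval between
the lower and upper limits $\alower_f(x)$ and~$\aupper_f(x)$
in~\eqref{eqn:arithdeg}, and we exclude real numbers from it one at a
time by means of the next result.

\begin{theorem}
\label{theorem:gap}
Let $r>1$ be a real number, and suppose that $f^*D-rD$ is ample for some
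$D\in\Pic(X)_\RR$. Then there is an $\e>0$ such that every
$x\in X(\Kbar)$ satisfies
\[
  \alower_f(x)\ge r+\e \qquad\text{or}\qquad \aupper_f(x)\le r-\e.
\]
\end{theorem}

The hypothesis holds whenever $f^*-r$ is invertible on~$N^1(X)_\RR$. So
the interval is a finite set, and therefore a point.

The paper~\cite{KS} has two other principal results. The first is the
construction of canonical heights for Jordan blocks
\cite[Theorem~3]{KS}. We do not need these heights, but we recover them
in a few lines as Theorem~\ref{theorem:jordan}. The second is the
following description of the zeros of a nef height
\cite[Theorem~4]{KS}, which leads to Conjecture~\ref{conjecture:KS}(d)
for isogenies. We simplify its proof as well.

\begin{theorem}
\label{theorem:nef}
Let $A$ be an abelian variety over~$\Qbar$, and let $D\in\Pic(A)_\RR$ be
nef with $D\not\equiv0$. Then the zero set in~$A(\Qbar)$ of the
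N\'eron--Tate quadratic form~$\qhat_D$ equals
$B_D(\Qbar)+A(\Qbar)_\tors$ for exactly one abelian subvariety~$B_D$,
and $B_D\ne A$.
\end{theorem}

The following remarks compare these proofs with earlier work.

\begin{remark}
The proof of \cite[Theorem~2]{KS} uses the Picard variety and its Tate
module to place an ample class in a finite-dimensional $f^*$-stable
subspace of~$\Pic(X)_\QQ$. It then puts~$f^*$ in Jordan form over~$\CC$,
builds canonical heights for the blocks with $|\lambda|>1$, bounds the
other blocks separately, and compares complex-valued heights with ample
ones. This is the proof to which the survey~\cite{MatSurvey} refers,
and~\cite{SXY} builds on the same canonical heights. None of these steps
occurs in our proof of Theorem~\ref{theorem:main}.

The obstacle to working directly in~$N^1(X)$ is that a numerically
trivial divisor may have unbounded height. We never have to estimate
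such a height. If $f^*D-rD$ is numerically equivalent to an ample
divisor, then it is itself ample, and we use \emph{its} height to
measure the orbit.
\end{remark}

\begin{remark}
The hypothesis of Theorem~\ref{theorem:gap} is due to
Xie~\cite{XieNum}, who calls a surjective map with this property
\emph{$r$-amplified}; the case $r=1$ goes back to
Fakhruddin~\cite{Fak}. Xie notes that the property holds when~$r$ is
not an eigenvalue, and he telescopes the relation to study the growth
of numerical classes and intersection numbers.

The closest argument for heights that we know is that of
Matsuzawa~\cite[Section~2]{MatGeneric}, who proves that the arithmetic
degree of a dominant rational map over~$\Qbar$ exists along generic
orbits. He derives a fast-or-slow alternative from Xie's three-term
inequalities for large iterates~\cite{XieRec}, and our two cases are a
first-order analogue of his. Those inequalities rest on the theory of
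higher dynamical degrees. They also involve big divisors, so the orbit
must eventually avoid an exceptional locus, and the method does not
cover all points. Our contribution is the observation that one
$r$-amplifying divisor gives the alternative for~$f$ itself and at
every point, and that this alone proves Theorem~\ref{theorem:main}.
\end{remark}

\begin{remark}
It is stated in~\cite[Remark~22]{KS}, with the details omitted,
that~$\alpha_f(x)$ is~$1$ or the absolute value of an eigenvalue on the
N\'eron--Severi group. For Zariski dense orbits of surjective
endomorphisms over finitely generated fields of characteristic~$0$,
Song, Xie, and Yang~\cite{SXY} show that it is one of certain
distinguished positive eigenvalues, the cohomological Lyapunov
multipliers. For those orbits their conclusion is more precise than
ours.
\end{remark}

The paper is arranged as follows. Section~\ref{section:notation} lists
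the textbook facts that we use. Theorem~\ref{theorem:gap} is proved in
Section~\ref{section:monotone}, and Theorem~\ref{theorem:main} in
Section~\ref{section:arithdeg}. The last two sections play no part in
those proofs. Section~\ref{section:jordan} treats Jordan blocks, and
Section~\ref{section:abelian} treats abelian varieties.

\section{Definitions and notation}
\label{section:notation}

We use the following notation.
\begin{itemize}
\item[$K$]
a global field, meaning a field of any characteristic with absolute
values that give a theory of Weil heights over~$\Kbar$, as
in~\cite[Chapters~1--4]{Lang}. The Northcott property is not assumed.
\item[$X$]
a projective variety over~$K$, not necessarily normal.
\item[$f$]
a $K$-morphism from~$X$ to itself.
\end{itemize}
We write $\Pic(X)$ for the group of Cartier divisor classes
over~$\Kbar$, and~$N^1(X)$ for its quotient by numerical
equivalence~$\equiv$. A subscript $\QQ$, $\RR$, or~$\CC$ denotes
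extension of scalars. An element of~$\Pic(X)_\RR$ is \emph{ample} if it
is a positive real combination of ample classes.

The proof of Theorem~\ref{theorem:main} rests on three standard facts.
For the first two, see~\cite{Kleiman} or
\cite[Sections~1.1 and~1.3]{Laz}. The third is Weil's height machine,
extended by linearity; see \cite[Chapter~4]{Lang} or
\cite[Theorem~B.3.2]{HS}.
\begin{itemize}
\item[(F1)]
The group $N^1(X)$ is free of finite rank, and~$f^*$ acts on it.
\item[(F2)]
Ampleness in~$\Pic(X)_\RR$ depends only on the numerical class, and the
ample classes form an open cone in~$N^1(X)_\RR$.
\item[(F3)]
Each $D\in\Pic(X)_\RR$ has a height $h_D:X(\Kbar)\to\RR$, defined up to
a bounded function. Modulo bounded functions, $h_D$ is linear in~$D$
and $h_{\pi^*D}=h_D\circ\pi$ for every morphism~$\pi$ of projective
varieties. If~$D$ is ample, then~$h_D$ is bounded below.
\end{itemize}

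\begin{definition}
The \emph{lower} and \emph{upper arithmetic degrees} of $x\in X(\Kbar)$
are
\[
  \alower_f(x)=\liminf_{n\to\infty}h_X^+\bigl(f^n(x)\bigr)^{1/n},
  \qquad
  \aupper_f(x)=\limsup_{n\to\infty}h_X^+\bigl(f^n(x)\bigr)^{1/n}.
\]
\end{definition}

The next lemma is well known.

\begin{lemma}
\label{lemma:compare}
Let $h\ge1$ be a height for an ample class $H\in\Pic(X)_\RR$.
\begin{itemize}
\item[\upshape(a)]
For any height~$h_D$ there is a $C>0$ with $|h_D|\le Ch$.
\item[\upshape(b)]
The numbers $\alower_f(x)$ and $\aupper_f(x)$ may be computed with~$h$
in place of~$h_X^+$, and $1\le\alower_f(x)\le\aupper_f(x)<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
For large~$m$ the classes $mH\pm D$ are ample, so $|h_D|\le mh+O(1)$.
Since $h\ge1$, this gives~(a). The function $h_X^+=h_X+O(1)$ is also an
ample height that is at least~$1$, so by~(a) each of $h$ and~$h_X^+$ is
at most a constant multiple of the other. Finally,~(a) gives
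$h\circ f\le Ch$, whence $\aupper_f(x)\le C$.
\end{proof}

\section{Monotone heights}
\label{section:monotone}

In this section we normalize~$h_D$ so that $r^{-n}h_D(f^n(x))$ increases
with~$n$. The growth of the orbit is then decided by whether this
sequence ever becomes positive.

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:gap}}]
Choose a height~$h_D$ and define
\[
  h=h_D\circ f-rh_D.
\]
This is a height for the ample class $f^*D-rD$, so it is bounded below.
Subtracting a constant~$c$ from~$h_D$ adds $(r-1)c$ to~$h$. As $r>1$, we
may therefore assume that $h\ge1$. By Lemma~\ref{lemma:compare}, the
function~$h$ computes $\alower_f$ and~$\aupper_f$, and $h\ge\e|h_D|$ for
some $0<\e<1$. Given $x\in X(\Kbar)$, put $u_n=h_D(f^n(x))$. Then
\begin{equation}
  \label{eqn:key}
  h\bigl(f^n(x)\bigr)=u_{n+1}-ru_n\ge\e|u_n|
  \qquad\text{for all $n\ge0$.}
\end{equation}

Suppose first that $u_N>0$ for some~$N$. By~\eqref{eqn:key} and
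induction, $u_{n+1}\ge(r+\e)u_n>0$ for all $n\ge N$. For these~$n$,
\[
  h\bigl(f^n(x)\bigr)\ge\e u_n\ge\e u_N(r+\e)^{n-N},
\]
so $\alower_f(x)\ge r+\e$.

Suppose instead that $u_n\le0$ for all~$n$. Now~\eqref{eqn:key} says
that $h(f^n(x))=r|u_n|-|u_{n+1}|\ge\e|u_n|$. Thus
$|u_{n+1}|\le(r-\e)|u_n|$ and
\[
  h\bigl(f^n(x)\bigr)\le r|u_n|\le r|u_0|(r-\e)^n,
\]
so $\aupper_f(x)\le r-\e$.
\end{proof}

\begin{example}
Suppose that $f^*H=dH$ with~$H$ ample and $d>1$, and let $\hhat\ge0$ be
the canonical height of~\cite{CS}. For $r>1$ with $r\ne d$, one may take
\[
  D=\frac{H}{d-r},\qquad
  h_D=\frac{\hhat}{d-r}-\frac{1}{r-1},\qquad
  h=\hhat+1.
\]
The first case of the proof occurs exactly when $r<d$ and $\hhat(x)>0$.
So the sign test extends the familiar test of whether a canonical
height vanishes.
\end{example}

\section{The application to arithmetic degrees}
\label{section:arithdeg}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:main}}]
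Let~$S$ consist of~$1$ and the real eigenvalues of~$f^*$
on~$N^1(X)_\RR$. By~(F1), the map~$f^*$ is given by an integer matrix,
so~$S$ is a finite set of algebraic integers.

Let $x\in X(\Kbar)$. By Lemma~\ref{lemma:compare}(b),
\[
  I=\bigl[\,\alower_f(x),\aupper_f(x)\,\bigr]
\]
is a nonempty interval in $[1,\infty)$. Take any real $r>1$ outside~$S$.
The map $f^*-r$ is bijective on~$N^1(X)_\RR$, so there is a
$D\in\Pic(X)_\RR$ for which $f^*D-rD$ is numerically equivalent to an
ample class. By~(F2) it is ample, and Theorem~\ref{theorem:gap} shows
that $r\notin I$.

Hence $I\subset S$. An interval contained in a finite set has only one
point, so $\alower_f(x)=\aupper_f(x)\in S$.
\end{proof}

\section{Canonical heights for Jordan blocks}
\label{section:jordan}

Here we recover \cite[Theorem~3]{KS}. The method is Tate's, as
in~\cite{CS,KS}. Applying it to one divisor at a time removes the need
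for estimates on powers of Jordan matrices. Heights are extended
to~$\Pic(X)_\CC$ by linearity.

\begin{theorem}
\label{theorem:jordan}
Let $\lambda\in\CC$ with $|\lambda|>1$. Let
$D_0,D_1,\ldots\in\Pic(X)_\CC$ satisfy $f^*D_k=\lambda D_k+D_{k-1}$,
where $D_{-1}=0$, and let~$h_k$ be a height for~$D_k$. Put
$\hhat_{-1}=0$. There is exactly one sequence of functions
$\hhat_k:X(\Kbar)\to\CC$ with
\[
  \hhat_k=h_k+O(1)
  \quad\text{and}\quad
  \hhat_k\circ f=\lambda\hhat_k+\hhat_{k-1}
  \qquad(k\ge0).
\]
These functions satisfy
\[
  \hhat_k(x)=\lim_{n\to\infty}\left(\lambda^{-n}h_k\bigl(f^n(x)\bigr)
  -\sum_{i=1}^k\binom ni\lambda^{-i}\hhat_{k-i}(x)\right).
\]
\end{theorem}

\begin{proof}
On the Banach space of bounded functions $X(\Kbar)\to\CC$, the operator
$Uu=u\circ f$ has norm at most~$1$. So $\lambda-U$ is invertible, with
inverse $\sum_{n\ge0}\lambda^{-n-1}U^n$. Once~$\hhat_{k-1}$ is known, the
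function
\[
  e=h_k\circ f-\lambda h_k-\hhat_{k-1}
\]
is bounded by~(F3). The functional equation for $\hhat_k=h_k+u$ is
$(\lambda-U)u=e$, and this has exactly one bounded solution~$u$.
Existence and uniqueness follow by induction on~$k$. Induction on~$n$
gives
\[
  \hhat_k\circ f^n=\sum_{i=0}^k\binom ni\lambda^{n-i}\hhat_{k-i}.
\]
Dividing by~$\lambda^n$ and using $\hhat_k=h_k+O(1)$ on the left yields
the limit formula.
\end{proof}

\section{Nef heights and dense orbits on abelian varieties}
\label{section:abelian}

The proof of Theorem~\ref{theorem:nef} in~\cite{KS} writes
$\qhat_D=\qhat_H\circ\beta$ with~$H$ ample and $\beta\in\End(A)_\RR$. To
find~$\beta$ it uses the Rosati involution, the decomposition
of~$\End(A)_\RR$ into matrix algebras over the reals, the complex
numbers, and the quaternions, and square roots of Hermitian matrices.
We replace all of this by the fact that a zero of a nonnegative
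quadratic form is orthogonal to everything. We keep two ideas
from~\cite{KS}, a pairing identity and the use of $\QQ$-linearly
independent coefficients, and we prove what is needed of each.

Let $A/\Qbar$ be a nonzero abelian variety, fix a symmetric ample class
$H\in\Pic(A)$, and let~$T_x$ be translation by~$x$. Besides the
Mordell--Weil theorem, we use the following classical results; see
\cite[Sections~6 and~8]{Mumford} and \cite[Section~B.5]{HS}.
\begin{itemize}
\item[(A1)]
For $E\in\Pic(A)$, the map $\varphi_E(x)=T_x^*E-E$ is a homomorphism of
abelian varieties $A\to\Pic^0(A)$. It is an isogeny if~$E$ is ample,
and it is nonzero if $E\not\equiv0$.
\item[(A2)]
For $E\in\Pic(A)_\RR$, we have $h_E=\qhat_E+\ell_E+O(1)$ for a unique
quadratic form~$\qhat_E$ and additive function~$\ell_E$ on~$A(\Qbar)$.
The form~$\qhat_E$ depends linearly on the numerical class of~$E$, and
$\qhat_{f^*E}=\qhat_E\circ f$ for $f\in\End(A)$.
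\item[(A3)]
If~$E$ is ample, then~$\qhat_E$ extends to a positive definite form
on~$A(\Qbar)_\RR$.
\end{itemize}
We write $\langle x,y\rangle_E=\qhat_E(x+y)-\qhat_E(x)-\qhat_E(y)$. The
following is a form of \cite[Proposition~27]{KS}.

\begin{lemma}
\label{lemma:pairing}
Let $E\in\Pic(A)$ and $x,z\in A(\Qbar)$. If $\varphi_E(x)=\varphi_H(z)$,
then $\langle x,y\rangle_E=\langle z,y\rangle_H$ for all
$y\in A(\Qbar)$.
\end{lemma}

\begin{proof}
As a function of~$y$, a height for the class~$\varphi_E(x)$ is
\[
  h_E(x+y)-h_E(y)=\langle x,y\rangle_E+O(1).
\]
In the same way $\langle z,y\rangle_H$ is a height for~$\varphi_H(z)$.
The difference of the two pairings is thus bounded and additive in~$y$,
so it is zero.
\end{proof}

Theorem~\ref{theorem:nef} is part~(a) of the next statement, which is
\cite[Theorem~28]{KS}.

\begin{theorem}
\label{theorem:nef2}
Let $D\in\Pic(A)_\RR$ be nef with $D\not\equiv0$, and let
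$Z=\{x\in A(\Qbar):\qhat_D(x)=0\}$.
\begin{itemize}
\item[\upshape(a)]
We have $Z=B(\Qbar)+A(\Qbar)_\tors$ for exactly one abelian
subvariety~$B$, and $B\ne A$.
\item[\upshape(b)]
If $f\in\End(A)$ and $f^*D\equiv\lambda D$, then $f(B)\subset B$.
\item[\upshape(c)]
If~$A$ is defined over a number field~$L$, then $Z\cap A(L)$ is not
Zariski dense in~$A$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The class $D+tH$ is ample for every $t>0$, so $\qhat_D\ge0$. If
$\qhat_D(x)=0$, then
\[
  0\le\qhat_D(nx+y)=n\langle x,y\rangle_D+\qhat_D(y)
  \quad\text{for all $n\in\ZZ$,}
\]
so $\langle x,y\rangle_D=0$ for all~$y$. The converse follows by taking
$y=x$.

Write $D=\sum c_iD_i$ with $D_i\in\Pic(A)$ and with the real
numbers~$c_i$ linearly independent over~$\QQ$. To do so, start from any
expression for~$D$ and take a $\ZZ$-basis of the group generated by its
coefficients. Let~$B$ be the identity component of
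$\bigcap_i\ker\varphi_{D_i}$. Some $D_i\not\equiv0$, so $B\ne A$.

Given $x\in A(\Qbar)$, choose $z_i\in A(\Qbar)$ with
$\varphi_H(z_i)=\varphi_{D_i}(x)$, and set
$z=\sum c_iz_i\in A(\Qbar)_\RR$. Lemma~\ref{lemma:pairing} gives
$\langle x,y\rangle_D=\langle z,y\rangle_H$ for all~$y$. By the first
paragraph and~(A3), we have $x\in Z$ if and only if $z=0$.

If $z=0$, then $\sum c_i\psi(z_i)=0$ for every linear form
$\psi:A(\Qbar)_\QQ\to\QQ$. The independence of the~$c_i$ forces every
$\psi(z_i)$ to vanish, so each~$z_i$ is torsion. The converse is clear.
Therefore
\begin{align*}
  x\in Z
  &\iff \text{every $z_i$ is torsion}\\
  &\iff \text{every $\varphi_{D_i}(x)$ is torsion}\\
  &\iff \text{$mx\in B(\Qbar)$ for some $m\ge1$}\\
  &\iff x\in B(\Qbar)+A(\Qbar)_\tors.
\end{align*}
The last three steps use, in turn, that~$\varphi_H$ has finite kernel,
that~$B$ has finite index in $\bigcap_i\ker\varphi_{D_i}$, and
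that~$B(\Qbar)$ is divisible.

For uniqueness, let~$B$ be any abelian subvariety with
$Z=B(\Qbar)+A(\Qbar)_\tors$, and let~$B'$ be an abelian subvariety with
$B'(\Qbar)\subset Z$. All $\Qbar$-points of the image of~$B'$ in~$A/B$
are torsion, so by~(A2) an ample height is bounded on this image. A
projective variety over~$\Qbar$ of dimension $d>0$ has a finite map
onto~$\mathbb{P}^d$, and so has points of arbitrarily large height.
Hence the image is zero and $B'\subset B$. Thus~$B$ is the largest
abelian subvariety whose points lie in~$Z$, which determines it.

(b) Since $\qhat_D\circ f=\lambda\qhat_D$, the points of~$f(B)$ lie
in~$Z$. The maximality of~$B$ gives $f(B)\subset B$.

(c) By~(a) and the Mordell--Weil theorem, $Z\cap A(L)$ is a finitely
generated group. Each generator has a nonzero multiple in~$B$, so the
group lies in the proper closed subset $[m]^{-1}(B)$ for some $m\ge1$.
\end{proof}

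We finish by deducing Conjecture~\ref{conjecture:KS}(d) for
$f\in\End(A)$, following \cite[Corollary~31]{KS}. If some orbit is
dense, then~$f$ is surjective, so it suffices to treat isogenies.
Birkhoff's theorem~\cite{Birkhoff} says that if a linear self-map of a
finite-dimensional real vector space preserves a closed convex cone
that has nonempty interior and contains no line, then its spectral
radius is an eigenvalue with an eigenvector in the cone. Applied to the
nef cone, it provides a nef class $F\not\equiv0$ with
$f^*F\equiv\delta_fF$.

\begin{corollary}
Let $f:A\to A$ be an isogeny, let~$F$ be any such class, and let
$x\in A(\Qbar)$. If the orbit of~$x$ is Zariski dense, then
$\qhat_F(x)>0$. If $\qhat_F(x)>0$, then $\alpha_f(x)=\delta_f$.
\end{corollary}

\begin{proof}
We have $\qhat_F(f^n(x))=\delta_f^n\qhat_F(x)\ge0$. The whole orbit is
defined over one number field, so if $\qhat_F(x)=0$, then the orbit is
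not dense by Theorem~\ref{theorem:nef2}(c).

Suppose that $\qhat_F(x)>0$, and choose~$m\ge1$ with $mH-F$ ample.
Since~$H$ is symmetric, $\qhat_F\le m\qhat_H=mh_H+O(1)$. Evaluating
along the orbit gives $\alpha_f(x)\ge\delta_f$. The integer
matrix~$f^*$ preserves ampleness, so it is not nilpotent, and hence
$\delta_f\ge1$. Theorem~\ref{theorem:main} now gives
$\alpha_f(x)\le\delta_f$.
\end{proof}

\end{document}
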